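\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Prime-free dilates of sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every real $\alpha>1$ there is $\xi>0$ such that $\fl{\xi\alpha^n}$ is composite for every $n$. The same holds for any sequence with at most $(\log x)^{1-\eta}$ terms in $[x,2x)$, and the exponent $1$ is best possible. Finitely many prime divisors suffice when the number of terms in $[x,2x)$ is bounded, and no unbounded function can replace this bound.
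\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

An integer of size $x$ is prime with ``probability'' $1/\log x$. One therefore expects $\fl{\xi a_n}$ to be prime infinitely often when $\sum 1/\log a_n$ diverges, as it does for a geometric progression. Harman \cite{Harman} developed the metric theory of this question. For instance, if $b\ge2$ is an integer, then $\fl{\xi b^n}$ is prime infinitely often for almost every $\xi>0$. In this paper we ask whether there must be an exceptional $\xi$ for which no prime appears at all.

For individual sequences, even infinitely many composite terms are hard to find; see \cite[E19]{Guy}. Forman and Shapiro \cite{FS} did this for $\fl{(3/2)^n}$ and $\fl{(4/3)^n}$, and Dubickas and Novikas \cite{DN} treated further cases.

The usual way to make \emph{all} terms composite is to force a fixed divisor. By a construction of Tijdeman \cite{Tij}, for $\alpha\ge3$ there is $\xi>0$ with every $\fl{\xi\alpha^n}$ even. Dubickas \cite{Dub} studied this property for smaller $\alpha$, where it holds for some algebraic numbers and fails for others. For $\alpha=3/2$ it is equivalent to the existence of a $Z$-number, which is Mahler's open problem \cite{Mahler}. Alkauskas and Dubickas \cite{AD} constructed transcendental $\beta$ with $\fl{\beta^n}$ always composite. We know of no earlier result that covers a general $\alpha$ close to $1$, or general sequences of subexponential growth.

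There is a well-developed method for finding exceptional dilates. Pollington \cite{Pol} and de Mathan \cite{dM} showed that every lacunary sequence has a set of dilates of full Hausdorff dimension that are not dense modulo $1$. Peres and Schlag \cite{PS} gave a quantitative argument based on the local lemma. A direct application to the primes fails. Suppose that the sequence has $M$ terms in each range $[x,2x)$. The Brun--Titchmarsh inequality bounds the density of primes in an interval of length $L$ by $2/\log L$, but to use intervals of this length one must handle about $M\log L$ terms together. The product has order $M$ for every $L$, whereas the method needs it to be small.

The goal of this paper is to remove this obstruction and to find the critical density. Besides the primes, we avoid the intervals with too many primes, then the longer intervals with too many of those, and so on. Each of these sets is defined by a polynomial in translates of a sieve weight, so its size can be estimated without any information on the primes themselves.

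\subsection{Statement of main results}

Throughout, $(a_n)$ is a sequence of positive reals tending to infinity, and
\[
N(x):=\#\{n: x\le a_n<2x\}.
\]

\begin{theorem}\label{main}
Suppose that $N(x)\le(\log x)^{1-\eta}$ for some $\eta\in(0,1)$ and all large $x$. Then there is $\xi>0$ such that $\fl{\xi a_n}$ is composite for every $n$.

Moreover, in every interval of positive reals, the set of $\xi$ such that $\fl{\xi a_n}$ is composite for all large $n$ has Hausdorff dimension $1$ and contains absolutely normal numbers.
\end{theorem}

\begin{theorem}\label{finite}
For every $M$ there is $z=z(M)$ with the following property. If $N(x)\le M$ for all $x$, then there is $\xi>0$ such that every $\fl{\xi a_n}$ exceeds $z$ and has a prime factor at most $z$.
\end{theorem}

The next result shows the extent to which the hypotheses are needed.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
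\item[(a)] There is a sequence with $N(x)=O(\log x)$ such that, for every $\xi>0$, the number $\fl{\xi a_n}$ is prime for infinitely many $n$.
\item[(b)] Let $\omega(x)\to\infty$. There is a sequence with $N(x)\le\omega(x)$ for large $x$ such that, for every $\xi>0$ and every integer $Q\ge1$, we have $\fl{\xi a_n}\equiv1\pmod Q$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Theorems \ref{main} and \ref{finite} apply to $a_n=\alpha^n$ for every real $\alpha>1$. So there is a finite set of primes and a $\xi>0$ such that each $\fl{\xi(3/2)^n}$ is divisible by one of them. Mahler's problem asks whether the set can be $\{2\}$; we say nothing about that.
\item Theorem \ref{main} applies to $a_n=\exp(n^\gamma)$ for every $\gamma>1/2$. The sequence constructed for Theorem \ref{sharp}(a) has $\log a_n\asymp n^{1/2}$.
\item We determine the critical exponent, but not the exact critical order of $N(x)$. In particular the sequence $\{2^i3^j\}$, for which $N(x)\asymp\log x$, is not covered. The method also gives no information on a prescribed $\xi$.
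\end{enumerate}

Theorems \ref{main} and \ref{finite} follow from a statement about nonlinear maps.

\begin{definition}
Let $\G$ be a countable family of $C^1$ functions on a compact interval $I$. For an integer $k\ge1$ and a closed interval $J\subset I$, put
\[
\G(k,J):=\{g\in\G:\ 2^k\le g'(\xi)<2^{k+1}\text{ for some }\xi\in J\}.
\]
We call $\G$ \emph{$M(k)$-sparse} if, whenever $|J|\le2^{-k/2}$, the set $\G(k,J)$ has at most $M(k)$ elements, and each of them satisfies $2^{k-1}\le g'\le2^{k+2}$ on $J$.
\end{definition}

\begin{theorem}\label{general}
Let $I$ be a compact interval of positive length.
\begin{enumerate}
\item[(a)] For $\eta\in(0,1)$ there is $k_1=k_1(\eta,I)$ such that the following holds. Let $\G$ be $k^{1-\eta}$-sparse, with $g'\ge2^{k_1}$ on $I$ for all $g\in\G$. Then the set
\[
\{\xi\in I:\ \text{for all }g\in\G,\ \fl{g(\xi)}\text{ is divisible by a prime}\le g'(\xi)^{1/2}\}
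\]
is not contained in any countable union of sets of Hausdorff dimension less than $1$.
\item[(b)] For $M\ge1$ and $\varepsilon>0$ there are $z=z(M,\varepsilon)$ and $k_1=k_1(M,\varepsilon,I)$ such that the following holds. Let $\G$ be $M$-sparse, with $g'\ge2^{k_1}$ on $I$ for all $g\in\G$. Then the set
\[
\{\xi\in I:\ \text{for all }g\in\G,\ \fl{g(\xi)}\text{ is divisible by a prime}\le z\}
\]
has Hausdorff dimension at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

\section{Examples, remarks and generalizations}

The hypothesis of Theorem \ref{main} only counts terms, so countably many sequences can be treated together.

\begin{corollary}
There is an absolutely normal $\xi>0$ such that, for every real algebraic $\alpha>1$, only finitely many of the numbers $\fl{\xi\alpha^n}$ are prime. In particular, in every integer base only finitely many initial blocks of digits of $\xi$ represent primes.
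\end{corollary}

\begin{proof}
List the algebraic numbers $\alpha_1,\alpha_2,\ldots>1$. The progression $(\alpha_s^n)_n$ has at most some $M_s$ terms in any $[x,2x)$. Discard its terms below $x_s$, where $x_s$ increases to infinity and $M_1+\dots+M_s\le(\log (x_s/2))^{1/2}$. The union of what remains satisfies Theorem \ref{main} with $\eta=1/2$.
\end{proof}

\begin{example}
Let $\alpha>1$ and $\eta\in(0,1)$. For $n_0$ large, the maps $\xi\mapsto\xi\alpha^n+h$, with $n\ge n_0$, $h\in\Z$ and $|h|\le n^{1-\eta}+1$, form a $k^{1-\eta/2}$-sparse family. By Theorem \ref{general}(a), for a set of $\xi$ of dimension $1$ there is no prime within $n^{1-\eta}$ of $\xi\alpha^n$ for any large $n$. For comparison, the average gap between primes near $\xi\alpha^n$ has order $n$.
\end{example}

We can also vary the base instead of the dilation.

\begin{corollary}
In every subinterval of $(1,\infty)$, the set of $\beta$ such that $\fl{\beta^n}$ is composite for all large $n$ has Hausdorff dimension $1$.
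\end{corollary}

\begin{proof}
Let $I\subset(1,\infty)$ be compact and take $g_n(\beta)=\beta^n$ for $n\ge n_0$. If $g_n\in\G(k,J)$, then $n=O_I(k)$. So for $|J|\le2^{-k/2}$, the derivative $g_n'$ varies on $J$ by a factor $\exp(O_I(k2^{-k/2}))$, which is at most $2$ if $n_0$ is large. Since $g'_{n+1}/g'_n\ge\min I>1$, the family is $O_I(1)$-sparse. Theorem \ref{general}(a) applies for large $n_0$, and $\fl{g_n}>(g_n')^{1/2}$.
\end{proof}

\section{A hierarchy of exceptional sets}

We use Selberg's sieve weights in the following form; see \cite[Section 3.2]{MV}. For each $R\ge2$ there are reals $\lambda_d$, supported on squarefree $d\le R$, with
\[
\lambda_1=1,\qquad|\lambda_d|\le1,\qquad\sum_{d,e}\frac{\lambda_d\lambda_e}{[d,e]}\le\frac1{\log R}.
\]
Put $\nu(m):=(\sum_{d\mid m}\lambda_d)^2$. We write $\E$ for the mean of a periodic function on $\Z$. Then $\E\nu\le1/\log R$, and $\nu(m)=1$ if no prime $p\le R$ divides $m$.

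We say that $\Phi:\Z\to\mathbb R$ has \emph{type $(s,A)$} if it is a finite linear combination of products of at most $s$ translates of $\nu$, and the absolute values of the coefficients sum to at most $A$. The empty product is allowed. For an integer $L\ge1$, let
\[
T_L\Phi(m):=\frac1{2L+1}\sum_{|h|\le L}\Phi(m+h).
\]
This averaging preserves the type.

\begin{lemma}\label{variance}
If $\Phi$ has type $(s,A)$, then
\begin{align}
\E\,(T_L\Phi-\E\Phi)^2&\le C_sA^2(\log R)^{16^s}/L,\label{mean}\\
\sup_m|T_L\Phi(m)-\E\Phi|&\le AR^{2s}/L,\label{sup}
\end{align}
where $C_s$ depends only on $s$.
\end{lemma}

Variance bounds for sieve weights in short intervals are classical; see for example \cite{Fri}. We prove this version in Appendix \ref{app}. What matters for us is that the bounds do not depend on which translates occur in $\Phi$. Hence the lemma can be applied again to the squared deviation $(T_L\Phi-\E\Phi)^2$.

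\begin{proposition}\label{hierarchy}
Let $r\ge3$ be an integer, and let $t$ be an integer that is sufficiently large in terms of $r$. Put
\[
\rho_0:=2^{r+4}t^{-r},\qquad\rho_i:=2^{-t^i/4},\qquad L_i:=4\cdot2^{t^i}\qquad(1\le i\le r).
\]
There are sets $B_0,\dots,B_r\subset\Z$ such that:
\begin{enumerate}
\item[(i)] every integer outside $B_0$ is divisible by a prime at most $2^{t^r}$;
\item[(ii)] $B_r=\emptyset$;
\item[(iii)] if $0\le i<r$ and $m\notin B_{i+1}$, then
\[
\#\{m'\in B_i:\ |m'-m|\le L_{i+1}\}\le\rho_iL_{i+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Here $C$ denotes constants depending only on $r$. Take $R:=2^{t^r/2^{r+1}}$ and define
\[
\Phi_0:=\nu,\qquad\Phi_i:=(T_{L_i}\Phi_{i-1}-\E\Phi_{i-1})^2\qquad(1\le i\le r).
\]
Let $A_0=1$ and $A_i=(A_{i-1}+1)^2$. We claim that $\Phi_i$ has type $(2^i,A_i)$ and $\E\Phi_i\le1$. This holds for $i=0$. If it holds for $i-1$, then expanding the square gives the type of $\Phi_i$, and \eqref{mean} gives
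\begin{equation}\label{Ephi}
\E\Phi_i\le Ct^C2^{-t^i}\le1.
\end{equation}

Now set
\[
B_0:=\{m:\nu(m)\ge1\},\qquad B_i:=\{m:\Phi_i(m)>2^{-t^i/2}\}\qquad(1\le i\le r).
\]
Property (i) is immediate. For (ii), apply \eqref{sup} to $\Phi_{r-1}$. As $R^{2^r}=2^{t^r/2}$, we get $\Phi_r\le C2^{-t^r}\le2^{-t^r/2}$ everywhere.

For (iii), let $m\notin B_{i+1}$. Then
\[
T_{L_{i+1}}\Phi_i(m)\le\E\Phi_i+2^{-t^{i+1}/4}.
\]
The function $\Phi_i$ is nonnegative and the window contains at most $3L_{i+1}$ integers. By Markov's inequality, the count in (iii) divided by $L_{i+1}$ is at most
\[
3\Big(\frac{2^{r+1}}{t^r\log2}+2^{-t/4}\Big)\le\rho_0
\]
when $i=0$. When $i\ge1$, by \eqref{Ephi} it is at most
\[
3\cdot2^{t^i/2}\big(Ct^C2^{-t^i}+2^{-t^{i+1}/4}\big)\le\rho_i.\qedhere
\]
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{general}}

We delete dyadic intervals and compare each loss with the measure that survived at an earlier level. This accounting is that of Peres and Schlag \cite{PS}; see also the generalized Cantor sets of Badziahin and Velani \cite{BV}.

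\medskip\noindent\emph{Parameters.}
In case (a), fix an integer $r\ge3/\eta$, and let $t_k$ be the largest power of $2$ with $t_k^r\le k/2$. Then $k<2^{r+1}t_k^r$, so $k^{1-\eta}\le t_k^{r-2}$ for large $k$. Put $\sigma:=1$.

In case (b), let $r=3$, and let $t_k=t_*$ be a large integer, independent of $k$, with $t_*\ge\max\{M,1/\varepsilon\}$. Put $\sigma:=1-1/(50t_*)$ and $z:=2^{t_*^3}$.

In both cases we take $k_1$ so large that, for all $k\ge k_1/2$, the number $t_k$ is large in terms of $r$ and
\begin{equation}\label{param}
t_k^r\le k/2,\qquad M(k)\le t_k^{r-2},\qquad t_{k'}\in\{t_k,2t_k\}\ \text{ for }k\le k'\le2k.
\end{equation}
Here $M(k)$ is $k^{1-\eta}$ or $M$, respectively.

An \emph{interval of level $j$} is a closed dyadic interval of length $2^{-j}$. Let $j_0:=\lceil k_1/2\rceil-1$. Enlarging $k_1$, we may assume that $I$ contains an interval $I_0$ of level $j_0$. Define
\[
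\delta_j:=\frac1{100t_j}\quad(j>j_0),\qquad V_j:=2^{-j_0}\prod_{j_0<j'\le j}(1-\delta_{j'})\quad(j\ge j_0).
\]
We will use the inequality $1-\delta\ge2^{-2\delta}$ for $0\le\delta\le1/2$.

Let $Z_1,Z_2,\ldots$ be sets of Hausdorff dimension less than $\sigma$. It suffices to find $\xi\in I_0\setminus\bigcup_sZ_s$ such that, for all $g\in\G$ and all $k$,
\begin{equation}\label{goal}
2^k\le g'(\xi)<2^{k+1}\ \Longrightarrow\ \fl{g(\xi)}\text{ is divisible by a prime}\le2^{t_k^r}.
\end{equation}
Indeed, $2^{t_k^r}\le g'(\xi)^{1/2}$ in case (a), and $2^{t_k^r}=z$ in case (b).

\medskip\noindent\emph{Marking the sets $Z_s$.}
Choose $\dim_{\rm H}Z_s<\sigma_s<\sigma$. There is $c_s>0$ with
\[
2^j\delta_jV_{j-1}\ge c_s2^{\sigma_sj}\qquad\text{for all }j>j_0.
\]
In case (a) this holds because $\delta_j\to0$ and $\delta_j\ge1/(100j)$. In case (b) it holds because $\delta_j$ is constant and $2(1-\delta_j)\ge2^\sigma$.

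Cover $Z_s$ by dyadic intervals $D$ of levels greater than $j_0$, with $\sum_D|D|^{\sigma_s}\le c_s2^{-s-3}$. Mark each $D$ and its two neighbours of the same level. The intervals of level $j$ marked in this way have total length at most
\begin{equation}\label{cover}
\sum_{s\ge1}3c_s2^{-s-3}2^{\sigma_sj}2^{-j}\le\tfrac12\delta_jV_{j-1}.
\end{equation}

\medskip\noindent\emph{Arithmetic marks.}
For $k\ge k_1$, let $B_0^k,\dots,B_r^k$ be the sets of Proposition \ref{hierarchy} for $t=t_k$. Put $\ell_0(k):=0$ and $\ell_i(k):=t_k^i$ for $1\le i\le r$. By \eqref{param}, $k-\ell_i(k)\ge\lceil k/2\rceil>j_0$.

If $J\subset I_0$ has level at least $\lceil k/2\rceil$, write $\G_k(J):=\G(k,J^*)$, where $J^*$ is the ancestor of $J$ of level $\lceil k/2\rceil$. We give $J$
\begin{itemize}
\item the mark $(k,0)$ if it has level $k$ and, for some $g\in\G_k(J)$, we have $\fl{g(\xi)}\in B_0^k$ for \emph{some} $\xi\in J$;
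\item the mark $(k,i)$, where $1\le i<r$, if it has level $k-\ell_i(k)$ and, for some $g\in\G_k(J)$, we have $\fl{g(\xi)}\in B_i^k$ for \emph{every} $\xi\in J$.
\end{itemize}
A dyadic subinterval of $I_0$ is \emph{alive} if neither it nor any of its ancestors carries a mark of either kind.

\medskip\noindent\emph{Claim.}
Let $0\le i<r$, and let $J'$ be an alive interval of level $k-\ell_{i+1}(k)$. Then the subintervals of $J'$ with the mark $(k,i)$ have total length at most $16t_k^{r-2}\rho_i|J'|$. Here $\rho_i$, and $L_{i+1}$ below, are formed with $t=t_k$.

\smallskip
To see this, fix $g\in\G_k(J')$. There is $\xi_0\in J'$ with $m:=\fl{g(\xi_0)}\notin B^k_{i+1}$. For $i+1<r$ this is because $J'$ does not have the mark $(k,i+1)$, and for $i+1=r$ it is because $B_r^k$ is empty.

Since $g'\le2^{k+2}$ on $J'$, all values of $\fl g$ on $J'$ lie within $2^{k+2}|J'|=L_{i+1}$ of $m$. By Proposition \ref{hierarchy}(iii), at most $\rho_iL_{i+1}$ of them belong to $B_i^k$. Since $g'\ge2^{k-1}$, each value is taken on an interval of length at most $2^{1-k}$, which meets at most four intervals of level $k$. So, both for $i=0$ and for $i\ge1$, the subintervals marked on account of $g$ have total length at most
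\[
4\cdot2^{-k}\rho_iL_{i+1}=16\rho_i|J'|.
\]
All subintervals of $J'$ share the family $\G_k(J')$, which has at most $t_k^{r-2}$ members. This proves the claim.

\medskip\noindent\emph{The surviving measure.}
Let $P_j$ be the total length of the alive intervals of level $j$, so that $P_{j_0}=V_{j_0}$. We show by induction that
\begin{equation}\label{survive}
P_j\ge(1-\delta_j)P_{j-1}\qquad(j>j_0).
\end{equation}
Assume this for all smaller levels. Then $P_{j-1}\ge V_{j-1}$. By \eqref{cover}, the marks coming from the $Z_s$ remove at most $\frac12\delta_jP_{j-1}$ at level $j$.

Consider a mark $(k,i)$ with $k-\ell_i(k)=j$. Then $j\le k\le2j$, so $t:=t_k$ is $t_j$ or $2t_j$. The pair $(t,i)$ determines $k$, so there are at most $2r$ such marks.

Every level $j'$ with $k/2\le j'<j$ satisfies $t_{j'}\ge t/2$, and hence $(1-\delta_{j'})^{-1}\le2^{1/(25t)}$. There are fewer than $t^{i+1}$ steps from level $k-\ell_{i+1}(k)$ to level $j-1$. The induction hypothesis therefore gives
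\[
P_{k-\ell_{i+1}(k)}\le2^{t^i/25}P_{j-1}.
\]
An interval of level $j$ with an alive parent also has an alive ancestor of level $k-\ell_{i+1}(k)$. By the claim, the mark $(k,i)$ removes at most
\[
16t^{r-2}\rho_i\,2^{t^i/25}P_{j-1}\le2^{r+9}t^{-2}P_{j-1}.
\]
For $i=0$ this inequality follows from $\rho_0=2^{r+4}t^{-r}$. For $i\ge1$ it holds because $\rho_i=2^{-t^i/4}$ and $t$ is large.

In total, the arithmetic marks remove at most $2r\,2^{r+9}t_j^{-2}P_{j-1}\le\frac12\delta_jP_{j-1}$, as $t_j$ is large in terms of $r$. This proves \eqref{survive}.

\medskip\noindent\emph{Conclusion.}
There are alive intervals of every level. By K\"onig's lemma there is a nested sequence of them; let $\xi$ be its common point. Since we marked the neighbours of the covering intervals, $\xi\notin\bigcup_sZ_s$.

Suppose $2^k\le g'(\xi)<2^{k+1}$, and let $J$ be the member of the nested sequence of level $k$. Then $k\ge k_1$ and $g\in\G_k(J)$. As $J$ does not have the mark $(k,0)$, we get $\fl{g(\xi)}\notin B_0^k$. Proposition \ref{hierarchy}(i) now gives \eqref{goal}.\qed

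\subsection{Proofs of Theorems \ref{main} and \ref{finite}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I\subset(0,\infty)$ be a compact interval. For $n_0$ large, the maps $g_n(\xi)=a_n\xi$ with $n\ge n_0$ satisfy the hypotheses of Theorem \ref{general}(a), and $\fl{g_n}>a_n^{1/2}$ on $I$. So the set of $\xi\in I$ for which all these $\fl{\xi a_n}$ are composite is not covered by countably many sets of dimension less than $1$. In particular it has dimension $1$.

A number is absolutely normal if and only if it is simply normal to every base. Fix a base $b$, a digit, and a rational $\theta>0$. By Hoeffding's inequality, at most $2b^ue^{-2\theta^2u}$ strings of $u$ digits contain the given digit with a frequency differing from $1/b$ by more than $\theta$. Hence the numbers whose first $u$ digits after the point form such a string for infinitely many $u$ have dimension less than $1$. Countably many such sets cover all numbers that are not absolutely normal. This proves the second assertion.

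For the first assertion, take $I=[1,2]$ and $g_n(\xi)=2^ha_n\xi$ for all $n$, where $h$ is a large integer. There is a constant $C$, independent of $h$, such that
\[
\#\G(k,J)\le N(2^{k-h})\le\max\{C,k^{1-\eta}\}.
\]
Also $\G(k,J)$ is empty unless $2^{k+1}>2^h\min_na_n$. So for large $h$, Theorem \ref{general}(a) applies to the whole family, and $\fl{g_n}>(g_n')^{1/2}$ for all $n$. If $\xi$ is a point given by that theorem, then $2^h\xi$ is the required dilation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Apply Theorem \ref{general}(b), with $\varepsilon=1/2$, to the same maps $g_n(\xi)=2^ha_n\xi$ on $[1,2]$, taking $h$ so large that $2^h\min_na_n\ge\max\{2^{k_1},z+1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

For each $k\ge1$, choose $m_k$ points uniformly in $[2^k,2^{k+1})$, all independently, and let $(a_n)$ list them. Given $S\subset\Z$, let $\pi_k(\xi_0)$ be the probability that one such point $a$ satisfies $\xi_0a\in S+[0,\frac12)$. Fix an integer $T\ge2$, and suppose that
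\begin{equation}\label{hit}
m_k\pi_k(\xi_0)\ge2\qquad\text{for all large }k,\text{ uniformly in }\xi_0\in[1/T,T].
\end{equation}

Cover $[1/T,T]$ by $O(T4^K)$ intervals $[\xi_0,\xi_0+2^{-2K-1}]$ with $\xi_0\in[1/T,T]$. If $a<2^{2K}$ and $\xi_0a\in S+[0,\frac12)$, then $\fl{\xi a}\in S$ for every $\xi$ in the corresponding interval. For large $K$, the probability that no point with $K\le k<2K$ does this is at most $e^{-2K}$. Since $\sum_K4^Ke^{-2K}<\infty$, the Borel--Cantelli lemma shows that, almost surely, every $\xi\in[1/T,T]$ has $\fl{\xi a_n}\in S$ for infinitely many $n$.

For (a), let $S$ be the set of primes and $m_k=4k$. The prime number theorem gives $\pi_k(\xi_0)\sim1/(2k\log2)$ uniformly on $[1/T,T]$. So \eqref{hit} holds, and $N(x)=O(\log x)$.

For (b), let $m_k\to\infty$ so slowly that $N(x)\le\omega(x)$ for large $x$. With $S=1+Q\Z$ we have $\pi_k(\xi_0)\to1/(2Q)$ uniformly, so \eqref{hit} holds again.

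Intersecting over the countably many $T$ and $Q$ completes the proof.\qed

\appendix
\section{Proof of Lemma \ref{variance}}\label{app}

By the triangle inequality it is enough to treat a single product of at most $s$ translates of $\nu$, with $A=1$. We may assume that it has exactly $s$ factors. Expand the squares. This writes $\Phi$ as a sum over tuples $(d_1,\dots,d_{2s})$ of squarefree integers at most $R$. Each term is either zero, or a coefficient of modulus at most $1$ times the indicator of one residue class modulo $[d_1,\dots,d_{2s}]$.

Put $H:=2L+1$ and
\[
X_{d,a}(m):=\#\{|h|\le L:\ m+h\equiv a\ (\mathrm{mod}\ d)\}-H/d.
\]
Then $|X_{d,a}|\le1$. There are at most $R^{2s}$ tuples, which proves \eqref{sup}.

The function $X_{d,a}$ has mean zero and takes at most two values, which differ by $1$. If $\theta$ is the fractional part of $H/d$, it follows that
\[
\E X_{d,a}^2=\theta(1-\theta)\le H/d.
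\]
Now let $q=\gcd(d,d')$. Given $m$ modulo $q$, the residues of $m$ modulo $d$ and modulo $d'$ are independent, by the Chinese remainder theorem. The conditional mean of $X_{d,a}$ is $(q/d)X_{q,a}$. By the Cauchy--Schwarz inequality,
\[
|\E X_{d,a}X_{d',a'}|=\frac{q^2}{dd'}\,|\E X_{q,a}X_{q,a'}|\le\frac{q^2}{dd'}\cdot\frac Hq=\frac H{[d,d']}.
\]
Summing over pairs of tuples, we obtain
\[
\E\,(T_L\Phi-\E\Phi)^2\le\frac1H\sum_{\substack{d_1,\dots,d_{4s}\le R\\ \text{squarefree}}}\frac1{[d_1,\dots,d_{4s}]}\le\frac1H\prod_{p\le R}\Big(1+\frac{16^s}p\Big).
\]
By Mertens' theorem the product is $O_s((\log R)^{16^s})$. This proves \eqref{mean}.\qed

\begin{thebibliography}{99}

\bibitem{AD} G. Alkauskas and A. Dubickas, \emph{Prime and composite numbers as integer parts of powers}, Acta Math. Hungar. 105 (2004).

\bibitem{BV} D. Badziahin and S. Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011).

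\bibitem{Dub} A. Dubickas, \emph{Even and odd integral parts of powers of a real number}, Glasg. Math. J. 48 (2006).

\bibitem{DN} A. Dubickas and A. Novikas, \emph{Integer parts of powers of rational numbers}, Math. Z. 251 (2005).

\bibitem{FS} W. Forman and H. N. Shapiro, \emph{An arithmetic property of certain rational powers}, Comm. Pure Appl. Math. 20 (1967).

\bibitem{Fri} J. B. Friedlander, \emph{Sifting short intervals}, Math. Proc. Cambridge Philos. Soc. 91 (1982).

\bibitem{Guy} R. K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.

\bibitem{Harman} G. Harman, \emph{Metrical theorems on prime values of the integer parts of real sequences}, Proc. London Math. Soc. (3) 75 (1997).

\bibitem{Mahler} K. Mahler, \emph{An unsolved problem on the powers of $3/2$}, J. Austral. Math. Soc. 8 (1968).

\bibitem{dM} B. de Mathan, \emph{Numbers contravening a condition in density modulo $1$}, Acta Math. Acad. Sci. Hungar. 36 (1980).

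\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem{Pol} A. D. Pollington, \emph{On the density of sequence $\{n_k\xi\}$}, Illinois J. Math. 23 (1979).

\bibitem{Tij} R. Tijdeman, \emph{Note on Mahler's $3/2$-problem}, K. Norske Vidensk. Selsk. Skr. 16 (1972).

\end{thebibliography}

\end{document}
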